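\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\sloppy
\title{The Cost of Local Repair in\\ Secret Sharing Is Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an exponential lower bound on the share size of locally repairable
secret sharing schemes. It holds for all schemes, linear or not, and for
secrets of every length. We give an explicit access structure on $n$ nodes
that can be realized with shares three times the size of the secret, and that
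also admits a scheme with locality $4$. However, in any scheme where each share
can be recomputed by some unauthorized set of other nodes, all but three of the
shares are at least $3^{n/3-2}$ times the size of the secret. In particular,
this applies to every scheme with nontrivial locality. The best earlier lower
bound was linear in $n$.

The exponent is optimal: whenever a family of recovery sets is feasible at all,
imposing it multiplies the share size by at most $n^3\,3^{n/3}$. We also obtain
an exponential bound for locality $2$, and characterize the locality that an
access structure permits. Finally, we exhibit storage networks of out-degree
three whose secrecy capacity, against an eavesdropper on any half of the nodes,
is exactly $1/(2^{n/4-1}+1)$, while the known upper bound equals $1$.
\end{abstract}

\section{Introduction}

A secret sharing scheme \cite{shamir,blakley} stores a secret $S$ on a set $V$
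of $n\ge2$ nodes by giving a share $C_i$ to each node $i$. These are finite
random variables with $H(S)>0$, and we write $C_T=(C_i)_{i\in T}$. An
\emph{access structure} is a family $\cA\subseteq 2^V$ that is closed under
taking supersets, contains $V$, and does not contain $\emptyset$. Its members
are \emph{authorized}, and all other sets are \emph{blocked}. A scheme is
\emph{perfect} for $\cA$ if
\begin{equation*}
H(S|C_T)=\begin{cases}0,&T\in\cA,\\ H(S),&T\notin\cA.\end{cases}
\end{equation*}
The \emph{cost} of a scheme is the logarithm of the size of its largest share
alphabet, divided by $H(S)$. We write $\sigma(\cA)$ for the infimum of the cost
over perfect schemes for $\cA$. Our lower bounds are on $H(C_i)/H(S)$, so they
bound the cost as well.

Every access structure has a perfect scheme \cite{isn}, and Nir \cite{nir}
recently gave linear schemes of cost at most $2^{\lceil n/2\rceil-1}+1$. Beimel
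conjectured that some access structures require cost $2^{\Omega(n)}$ (see
\cite{beimel}). This is known for linear and multilinear schemes
\cite{pitassi,khazaei}, and there is a tradeoff between share size and the
complexity of reconstruction \cite{larsen}. For unrestricted schemes, Csirmaz
\cite{csirmaz} proved a bound of $\Omega(n/\log n)$ and showed that Shannon's
inequalities cannot give more than $O(n)$. Williamson \cite{williamson} has now
reached $\Omega(n)$.

A storage system must also restore the shares that it loses. Following the
theory of locally repairable codes \cite{gopalan}, call
$R\subseteq V\setminus\{i\}$ a \emph{recovery set} of node $i$ if
\begin{equation}\label{eq:repair}
H(C_i|C_R)=0 .
\end{equation}
A scheme has \emph{locality} $r$ if every node has a recovery set of size at
most $r$. The locality is \emph{nontrivial} if $r$ is less than the size of
every authorized set. In that case the nodes that take part in a repair cannot
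learn the secret, even by pooling their shares.

Secure storage with locality was studied by Rawat et al.\ \cite{rawat}, and the
repair of threshold schemes is surveyed in \cite{laing}. The work closest to
ours is that of Agarwal and Mazumdar \cite{am}, who considered perfect schemes
with locality for general access structures. They adapted Csirmaz's argument to
get a lower bound of order $n/\log n$, and they asked which access structures
permit a given locality. They also bounded the secrecy capacity of a storage
network, and noted that for directed networks their upper bound is far from
their construction. We take up all three questions.

\subsection{Contributions and organization}

\begin{enumerate}[leftmargin=*]
\item \emph{Exponential share size.} Our main result is
Theorem~\ref{thm:main}, in Section~\ref{sec:perfect}. It gives an access
structure with $\sigma(\cA)\le3$ for which locality $4$ is possible and
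nontrivial. Every scheme for it in which all nodes have blocked recovery sets
costs at least $3^{n/3-2}$. The scheme may choose these sets freely, and they
may have any size. Thus Beimel's conjecture holds for schemes with nontrivial
locality. Since $3^{n/3}>2^{0.528n}$, for large $n$ this structure costs more
with local repair than \emph{any} structure costs without it. The bound
tolerates small constant errors, and Theorem~\ref{thm:two} gives the bound
$2^{n/3-2}$ for locality $2$.

\item \emph{The optimal exponent.} In Section~\ref{sec:prescribed} the recovery
sets are prescribed and have size at most $r$. Up to a polynomial factor, the
worst ratio between the optimal costs with and without repair is $\beta_r^n$,
where
\begin{equation}\label{eq:beta}
\beta_1=1,\quad \beta_2=2^{1/2},\quad \beta_r=3^{1/3}\ \ (r\ge3).
\end{equation}

\item \emph{Storage on graphs.} Section~\ref{sec:graphs} shows that the same
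effect occurs against an ordinary threshold eavesdropper. We find the exact
secrecy capacity of a family of bounded-degree networks. It is positive, but
exponentially smaller than the upper bound of \cite{am}.

\item \emph{Feasible localities.} Proposition~\ref{prop:char} determines the
least locality of every access structure.
\end{enumerate}

\emph{Comparison with the results of \cite{csirmaz,am}:} Our converse proofs
use only Shannon's inequalities. This does not contradict Csirmaz's limitation,
because the equations \eqref{eq:repair} are additional constraints. We do not
settle Beimel's conjecture for schemes without repair. The share size bound of
\cite{am} assumes that the nodes are partitioned into disjoint repair groups,
whereas our recovery sets overlap. We show in Section~\ref{sec:groups} that
disjoint groups raise the cost by a factor of at most two. For constant
locality, an exponential bound in that special case is therefore equivalent to
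the original conjecture.

\section{Secret sharing with prescribed recovery sets}\label{sec:prescribed}

We first consider systems in which the recovery sets are fixed in advance. We
abbreviate $T\cup\{i\}$ to $T+i$ and $T\setminus\{i\}$ to $T-i$.

\begin{definition}
A \emph{repair graph} $\cG$ is a directed graph on $V$ in which each node $i$
has a nonempty set $R_i\subseteq V-i$ of out-neighbors. A scheme is
\emph{repairable on $\cG$} if $H(C_i|C_{R_i})=0$ for all $i$. We write
$\sigma(\cA,\cG)$ for the infimum of the cost over perfect schemes for $\cA$
that are repairable on $\cG$.
\end{definition}

\begin{definition}
A set $R\subseteq V-i$ is \emph{admissible} for $i$ if $B+i$ is blocked for
every blocked $B\supseteq R$. The graph $\cG$ is \emph{compatible} with $\cA$
if $R_i$ is admissible for $i$, for all $i$.
\end{definition}

\subsection{Bounds}

Compatibility is necessary for repair.

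\begin{lemma}\label{lem:adm}
In a perfect scheme, every recovery set of $i$ is admissible for $i$.
\end{lemma}
\begin{IEEEproof}
Let $R$ be a recovery set of $i$ and let $B\supseteq R$. Then
\begin{equation}\label{eq:adm}
H(S|C_B)\le H(C_i|C_R)+H(S|C_{B+i}).
\end{equation}
If $B+i$ is authorized, the right side is zero, so $B$ is not blocked.
\end{IEEEproof}

All our lower bounds come from the next inequality. It concerns disjoint sets
of nodes, called \emph{layers}, each of which determines the next. A
\emph{transversal} is a set consisting of one node from each layer. The proof
applies Han's inequality \cite{han} at every vertex of the tree of partial
transversals. Growth by a factor at each level is familiar from constructions
of information-theoretic garbling (see, e.g., \cite{kolesnikov}). Here it
appears as a lower bound.

\begin{lemma}\label{lem:layers}
Let $L_1,\dots,L_t$ be disjoint sets of at least two nodes each, with union
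$L$. Let $Z$ be a random variable and let $\delta\ge0$. Suppose that
\begin{align*}
H(C_{L_{j+1}}|C_{L_j},Z)&\le\delta\qquad(1\le j<t),\\
H(S|C_{L_t},Z)&\le\delta .
\end{align*}
Then for every $v\in L_1$,
\begin{equation*}
H(C_v|Z)\ \ge\ \sum_{P\ni v}\bigl(H(S|C_{L\setminus P},Z)-2\delta\bigr),
\end{equation*}
where the sum is over the transversals containing $v$.
\end{lemma}
\begin{IEEEproof}
Put $X_j=C_{L_j}$ for $j\le t$, and $X_{t+1}=S$. For $0\le j\le t$ and
$p=(p_1,\dots,p_j)\in L_1\times\dots\times L_j$, define
\begin{align*}
W_p&=(Z,C_{L_1-p_1},\dots,C_{L_j-p_j}),\\
g(p)&=H(X_{j+1}|W_p).
\end{align*}
Let $j<t$ and $u\in L_{j+1}$, and write $pu$ for $p$ followed by $u$. The pair
$(C_u,W_{pu})$ includes $X_{j+1}$ and $Z$. Hence
\begin{equation}\label{eq:step}
g(pu)=H(X_{j+2}|W_{pu})\le H(C_u|W_{pu})+\delta .
\end{equation}
By the chain rule, and since conditioning does not increase entropy,
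\begin{align*}
\sum_{u\in L_{j+1}}H(C_u|W_{pu})
&=\sum_{u\in L_{j+1}}H(C_u|C_{L_{j+1}-u},W_p)\\
&\le H(X_{j+1}|W_p)=g(p).
\end{align*}
As $|L_{j+1}|\ge2$, these two bounds give
\begin{equation*}
\sum_{u\in L_{j+1}}\bigl(g(pu)-2\delta\bigr)\le g(p)-2\delta .
\end{equation*}
We apply this repeatedly, starting from $p=(v)$, and obtain
$\sum_{P\ni v}(g(P)-2\delta)\le g(v)-2\delta$. On the left,
$g(P)=H(S|C_{L\setminus P},Z)$. On the right, \eqref{eq:step} with $p$ empty
gives $g(v)\le H(C_v|Z)+\delta$.
\end{IEEEproof}

The simplest application is to an access structure that has an ideal scheme.

\begin{theorem}\label{thm:prescribed}
Let $w,t\ge2$, and partition $n=wt$ nodes into layers $L_j$, $j\in\ZZ_t$, of
size $w$. Let $\cA$ consist of the sets that contain a layer, and let
$R_v=L_{j-1}$ for $v\in L_j$. Then $\cG$ is compatible with $\cA$, and
\begin{equation*}
\sigma(\cA)\le 1,\qquad \sigma(\cA,\cG)\ge w^{t-1}=w^{n/w-1}.
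\end{equation*}
\end{theorem}
\begin{IEEEproof}
No blocked set contains any $R_v$, so $\cG$ is compatible. Sharing $S$
additively in each layer, with independent randomness, gives
$\sigma(\cA)\le1$. For the lower bound, apply Lemma~\ref{lem:layers} with $Z$
constant and $\delta=0$. A node lies in $w^{t-1}$ transversals, and the
complement of each of them is blocked.
\end{IEEEproof}

\subsection{Constructions}\label{sec:constr}

Call $D\subseteq V$ a \emph{stopping set} if $R_v\cap D\ne\emptyset$ for all
$v\in D$. For example, $V$ is a stopping set, and so is the vertex set of any
directed cycle. If $\cG$ is compatible with $\cA$, then the complement of a
maximal blocked set $B$ is a stopping set. Indeed, $R_v\subseteq B$ implies
that $B+v$ is blocked, and hence that $v\in B$.

Our constructions combine the replicated sharing of \cite{isn} with repetition
along cycles, which is used for storage codes in \cite{mazumdar}.

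\emph{Splitting along stopping sets:} Let $X$ take values in a finite abelian
group, and let $\cD$ be a nonempty family of nonempty stopping sets. Choose
keys $(K_D)_{D\in\cD}$ uniformly subject to $\sum_DK_D=X$, and give $K_D$ to
every node of $D$. We call this \emph{splitting $X$ along $\cD$}. It has the
following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Each key held by a node $v$ is also held by a node of $R_v$. So the
keys are repairable on $\cG$.
\item A set that meets every member of $\cD$ can compute $X$.
\item A set that is disjoint from some member of $\cD$ sees independent uniform
keys, whatever the value of $X$.
\end{enumerate}

Let $\cD_i$ be the family of stopping sets that are minimal among those
containing $i$. It is nonempty because $V$ is a stopping set. The following
estimate is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
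If $|R_v|\le r$ for all $v$, then $|\cD_i|\le n^2\beta_r^n$ for all $i$, with
$\beta_r$ as in \eqref{eq:beta}.
\end{lemma}

\begin{theorem}\label{thm:convert}
If $\cG$ is compatible with $\cA$ and $|R_v|\le r$ for all $v$, then
\begin{equation*}
\sigma(\cA,\cG)\le\min\bigl\{2^n,\ n^3\beta_r^n\,\sigma(\cA)\bigr\}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
For the first bound, split a uniform secret along the complements of the
maximal blocked sets. A set meets all of these exactly when it is authorized.
This is the scheme of \cite{isn}.

For the second bound, take any perfect scheme $(C_i)$ for $\cA$, and identify
each share alphabet with a cyclic group. For every $i$, split $C_i$ along
$\cD_i$, using fresh randomness. The new share of a node consists of all the
keys it receives. By Lemma~\ref{lem:count}, the cost grows by a factor of at
most $\sum_i|\cD_i|\le n^3\beta_r^n$. The new scheme is repairable by (S1).
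Node $i$ can compute $C_i$ by (S2), so authorized sets still recover $S$.

It suffices to prove secrecy for a maximal blocked set $B$. If $i\notin B$,
then $V\setminus B$ is a stopping set containing $i$, so it contains a member
of $\cD_i$. By (S3), the keys of $C_i$ seen by $B$ are uniform. The splittings
are independent given $(S,C_V)$. Therefore the conditional distribution of the
new shares of $B$, given $(S,C_V)$, depends only on $C_B$. Since $C_B$ is
independent of $S$, so are the new shares of $B$.
\end{IEEEproof}

For $r\ge2$, Theorem~\ref{thm:prescribed} with $w=\min\{r,3\}$ gives
$\sigma(\cA,\cG)\ge\frac13\beta_r^n\sigma(\cA)$. So the base $\beta_r$ cannot
be lowered.

\subsection{Constructions with small shares: disjoint repair groups}
\label{sec:groups}

Suppose that $V$ is partitioned into groups of size $r+1$, and that $R_i$
consists of the other members of the group of $i$. This is the setting of the
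share size bound in \cite{am}.

\begin{proposition}\label{prop:groups}
If such a graph $\cG$ is compatible with $\cA$, then
$\sigma(\cA,\cG)\le2\sigma(\cA)$.
\end{proposition}
\begin{IEEEproof}
Take a perfect scheme for $\cA$. By using many independent copies, we may
assume that its shares lie in a field $\ff_q$ with $q>r+1$, at an arbitrarily
small increase in cost. For each group $Q$, share $\sum_{i\in Q}C_i$ among the
nodes of $Q$ by Shamir's scheme with threshold $r$. Each node stores this share
together with $C_i$.

Any $r$ nodes of $Q$ determine the Shamir polynomial, and hence both symbols of
the remaining node. By compatibility, a maximal blocked set $B$ either contains
$Q$ or meets it in at most $r-1$ nodes. In the first case, the added symbols of
$Q$ are generated from $C_B$ and fresh randomness. In the second, those seen by
$B$ are uniform and independent of everything else that $B$ sees and of $S$.
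So the scheme is perfect.
\end{IEEEproof}

Conversely, start from any $\cA$ and replace each node by a group of $r+1$
interchangeable copies. The new structure is compatible with these groups.
Keeping one node per group turns any scheme for it into a scheme for $\cA$. So
for constant $r$, disjoint groups require exponential cost in the worst case if
and only if secret sharing without repair does.

\section{Secrecy capacity of repairable codes on graphs}\label{sec:graphs}

We now replace the access structure by a threshold eavesdropper, as in
\cite[Sec.~IV]{am}.

\begin{definition}
The \emph{secrecy capacity} $\kappa(\cG,\ell)$ is the supremum of the
reciprocal of the cost, over schemes repairable on $\cG$ in which
$H(S|C_V)=0$ and any $\ell$ shares are jointly independent of $S$. It is zero
if there is no such scheme.
\end{definition}

Let $\tau(\cG)$ be the least number of nodes that meet every directed cycle.
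For $\ell\le\tau(\cG)$, it is shown in \cite{am} that
\begin{equation}\label{eq:cut}
\kappa(\cG,\ell)\le\tau(\cG)-\ell .
\end{equation}
Cut bounds are known not to be tight in related wiretap problems \cite{cui}.
We show that \eqref{eq:cut} can be too large by an exponential factor.

For $w,t\ge2$, let $\cG_{w,t}$ have the $n=2wt$ nodes $x_{j,k}$ and $y_{j,k}$,
where $j\in\ZZ_t$ and $k\in\ZZ_w$. Put $L_j=\{x_{j,k}:k\in\ZZ_w\}$ and
$Y_j=\{y_{j,k}:k\in\ZZ_w\}$, and let $L=\bigcup_jL_j$ and $Y=\bigcup_jY_j$.
The recovery sets are
\begin{equation*}
R_{x_{j,k}}=L_{j-1}+y_{j,k},\qquad R_{y_{j,k}}=\{x_{j,k},\,y_{j,k-1}\}.
\end{equation*}

\begin{theorem}\label{thm:capacity}
We have $\tau(\cG_{w,t})=n/2+1$ and
\begin{equation*}
\kappa(\cG_{w,t},n/2)=\frac1{w^{t-1}+1}.
\end{equation*}
\end{theorem}

For $w=2$ the out-degrees are at most three and the capacity is
$1/(2^{n/4-1}+1)$, while the right side of \eqref{eq:cut} is $1$. The two
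halves of the proof follow.

\subsection{Converse}

We use two consequences of repair.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item The shares of $y_{j,k}$ and $L_j-x_{j,k}$ determine those of $Y_j$.
To see this, repair $y_{j,k+1},y_{j,k+2},\dots$ in turn.
\item The shares of $Y$ and of any one layer $L_j$ determine all shares, and
hence $S$. To see this, repair $L_{j+1},L_{j+2},\dots$ in turn.
\end{enumerate}

Let $P$ be a transversal of the layers $L_j$. The set
\begin{equation*}
(L\setminus P)\cup\{y_{j,k}:x_{j,k}\in P\}
\end{equation*}
has $wt=n/2$ nodes, and by (R1) its shares determine $C_Y$. Hence
$H(S|C_{L\setminus P},C_Y)=H(S)$. Fix $x=x_{j,k}$ and $y=y_{j,k}$. Apply
Lemma~\ref{lem:layers} with $Z=C_Y$ and $\delta=0$, listing the layers
cyclically from $L_j$. Its hypotheses hold by (R2), and it gives
\begin{equation}\label{eq:xY}
H(C_x|C_Y)\ge w^{t-1}H(S).
\end{equation}

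Next choose $j'\ne j$, and let
\begin{equation*}
T=L_{j'}\cup\{y_{j',0}\}\cup\bigl((Y\setminus Y_{j'})-y\bigr).
\end{equation*}
This set also has $wt$ nodes. Its shares determine $C_{Y-y}$ by (R1), and
together with $C_y$ they determine $S$ by (R2). Thus
\begin{equation}\label{eq:yY}
H(S)=H(S|C_T)\le H(C_y|C_T)\le H(C_y|C_{Y-y}).
\end{equation}
The share $C_y$ is a function of $C_x$ and $C_{Y-y}$. So \eqref{eq:xY} and
\eqref{eq:yY} give
\begin{align*}
H(C_x)&\ge H(C_x,C_y|C_{Y-y})\\
&=H(C_y|C_{Y-y})+H(C_x|C_Y)\\
&\ge(1+w^{t-1})H(S).
\end{align*}
This is the upper bound on the capacity. Moreover, successive repairs starting
from $T+y$ reach every node. They could never enter a cycle disjoint from
$T+y$, so $\tau(\cG_{w,t})\le wt+1$.

\subsection{Achievable schemes}

Let $\cD$ consist of the pairs $\{x_{j,k},y_{j,k}\}$, the sets $Y_j$, and the
transversals of the layers $L_j$. Each of these is the vertex set of a directed
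cycle.

No set of $wt$ nodes meets all of them. A set of this size that meets all $wt$
pairs contains exactly one node from each pair. If it also meets every $Y_j$,
then it omits a node of every $L_j$, and so it is disjoint from a transversal.
In particular, $\tau(\cG_{w,t})>wt$.

Now split a uniform secret along $\cD$. By (S1)--(S3), the scheme is repairable,
determines $S$, and is secure against any $wt$ nodes. Each $x_{j,k}$ holds
$w^{t-1}+1$ keys, and each $y_{j,k}$ holds two. This completes the proof of
Theorem~\ref{thm:capacity}.

The same construction shows that a positive capacity is never smaller than
exponential, and that the effect needs a directed graph.

\begin{proposition}
If $\ell<\tau(\cG)$, then $\kappa(\cG,\ell)\ge n^{-2}3^{-n/3}$. If in addition
$\cG$ is symmetric and $|R_v|\le r$ for all $v$, then
$\kappa(\cG,\ell)\ge1/r$.
\end{proposition}
\begin{IEEEproof}
Split a uniform secret along the minimal nonempty stopping sets. Any $\ell$
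nodes miss a cycle, and hence miss one of these sets. Those that contain $i$
belong to $\cD_i$, so Lemma~\ref{lem:count} gives the first bound. In a
symmetric graph the minimal nonempty stopping sets are the edges, which gives
the second.
\end{IEEEproof}

\section{Perfect secret sharing with free choice of recovery sets}
\label{sec:perfect}

Theorem~\ref{thm:prescribed} relies on an unfavorable choice of recovery sets,
and those sets are authorized. We now let the scheme choose its own recovery
sets. The obstruction must then come from the access structure alone.

\subsection{The locality of an access structure}

\begin{proposition}\label{prop:char}
Let $r\ge1$. An access structure has a perfect scheme with locality $r$ if and
only if, for every node $i$, some $R\subseteq V-i$ with $|R|\le r$ is contained
in no maximal blocked set that omits $i$.
\end{proposition}
\begin{IEEEproof}
The condition on $R$ says exactly that $R$ is admissible for $i$. It is
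necessary by Lemma~\ref{lem:adm}. It is sufficient by
Theorem~\ref{thm:convert}, after replacing any empty $R$ by a singleton.
\end{IEEEproof}

Agarwal and Mazumdar observed that such sets can be used for repair in the
scheme of \cite{isn}; see \cite[Sec.~V-A]{am}. The proposition adds that no
scheme has smaller locality, which answers their question.

\subsection{Size of a share}

Let $w\ge2$ and $t\ge w+1$. The set $V$ consists of $t$ layers
$L_j=\{x_{j,1},\dots,x_{j,w}\}$, $j\in\ZZ_t$, and a set
$U=\{h_1,\dots,h_w\}$ of \emph{selectors}. Thus $n=w(t+1)$. Put
\begin{equation*}
R_{j,k}=L_{j-1}+h_k,\qquad E_{j,k}=R_{j,k}+x_{j,k},
\end{equation*}
and call the sets $E_{j,k}$ \emph{exceptional}. Each has $w+2$ nodes and
contains exactly one layer and exactly one selector. Hence $E_{j,k}$ is the
only exceptional set containing $R_{j,k}$.

\begin{definition}
A set belongs to $\cA_{w,t}$ if it contains a layer, has at least $w+2$ nodes,
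and is not exceptional.
\end{definition}

A proper superset of such a set has at least $w+3$ nodes and so is not
exceptional. Therefore $\cA_{w,t}$ is an access structure.

\begin{theorem}\label{thm:main}
The access structure $\cA_{w,t}$ has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item It has a perfect linear scheme of cost $3$.
\item It has a perfect linear scheme with nontrivial locality $w+1$ and cost at
most $w^{t-1}+n^2$.
\item In every perfect scheme in which each node $x_{j,k}$ has a blocked
recovery set,
\begin{equation*}
H(C_{x_{j,k}})\ge w^{t-1}H(S)\quad\text{for all }j,k .
\end{equation*}
In particular, this holds in every perfect scheme with nontrivial locality.
\end{enumerate}
\end{theorem}

Taking $w=3$ gives locality $4$ and the bound $3^{n/3-2}$, for every $n\ge15$
divisible by $3$. By Theorem~\ref{thm:convert}, no access structure has a gap
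with a larger exponent. Taking $w=2$ gives locality $3$ and the bound
$2^{n/2-2}$.

The main step is to show that the access structure leaves only one choice of
blocked recovery set.

\begin{lemma}\label{lem:force}
The set $R_{j,k}$ is admissible for $x_{j,k}$, and it is the only blocked set
that is.
\end{lemma}
\begin{IEEEproof}
A blocked set containing a layer has at most $w+1$ nodes or is exceptional. So
the blocked supersets of $R_{j,k}$ are $R_{j,k}$ and $E_{j,k}$. This proves
admissibility.

Now let $R$ be blocked and admissible for $x=x_{j,k}$. Suppose first that $R$
contains no layer. Since $x\notin R$, there is a transversal $P$ that contains
$x$ and is disjoint from $R$. The set $B=V\setminus P$ contains $R$ and is
blocked. But $B+x$ contains $L_j$ and has $n-t+1\ge w+3$ nodes, so it is
authorized. This contradicts admissibility.

Hence $R$ contains a layer. The set $R+x$ is blocked, so $|R|\le w+1$. If
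$|R|=w$, choose a node $u$ outside $U\cup(R+x)$. Then $R+u$ is blocked. However,
$R+u+x$ has $w+2$ nodes, contains a layer, and contains no selector, so it is
authorized. This is again a contradiction.

Thus $|R|=w+1$, and $R+x$ is an exceptional set $E_{j',k'}$. The only layer in
$E_{j',k'}$ is $L_{j'-1}$, so this layer lies in $R$. As $x$ is not a selector,
$x=x_{j',k'}$. Therefore $R=R_{j,k}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Part (a) is proved in Appendix~\ref{app:plain}.

For (b), use $R_{j,k}$ as the recovery set of $x_{j,k}$. For every selector use
$R^*=\{x_{1,1},\dots,x_{w+1,1}\}$. This set meets at least three layers, so it
lies in no exceptional set. It has $w+1$ nodes and contains no layer. It
follows that a blocked superset of $R^*$ contains no layer, and remains blocked
when a selector is added. So all these recovery sets are admissible. They have
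size $w+1$, while every authorized set has at least $w+2$ nodes.

Split a uniform secret along the complements of the maximal blocked sets. A
maximal blocked set that contains no layer is the complement of a transversal.
One that contains $L_j$ is the unique maximal blocked superset of $L_j+u$ for
some $u\notin L_j$, so there are at most $tn\le n^2$ sets of this kind. Each
node therefore holds at most $w^{t-1}+n^2$ keys.

For (c), Lemmas~\ref{lem:adm} and~\ref{lem:force} show that the blocked
recovery set of $x_{j,k}$ is $R_{j,k}$. Hence
$H(C_{L_j}|C_{L_{j-1}},C_U)=0$ for all $j$. Each set $L_j\cup U$ has
$2w\ge w+2$ nodes and at least two selectors, so it is authorized. The
complement of every transversal is blocked. Apply Lemma~\ref{lem:layers} with
$Z=C_U$ and $\delta=0$, listing the layers cyclically from $L_j$. Each of the
$w^{t-1}$ transversals through $x_{j,k}$ contributes $H(S)$.
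\end{IEEEproof}

None of the three requirements of recovery, secrecy and repair has to be exact.

\begin{corollary}
Let $\varepsilon\ge0$. Suppose that $H(S|C_A)\le\varepsilon H(S)$ for all
$A\in\cA_{w,t}$, and that $I(S;C_B)\le\varepsilon H(S)$ for all
$B\notin\cA_{w,t}$. Suppose also that each $x\in V\setminus U$ has a blocked
set $R\subseteq V-x$ with $H(C_x|C_R)\le\varepsilon H(S)$. Then for all
$x\in V\setminus U$,
\begin{equation*}
H(C_x)\ge\bigl(1-(2w+1)\varepsilon\bigr)\,w^{t-1}H(S).
\end{equation*}
\end{corollary}
\begin{IEEEproof}
We may assume $\varepsilon<1/3$, since otherwise the right side is negative.
Then \eqref{eq:adm} shows that each of the given sets $R$ is admissible, so
Lemma~\ref{lem:force} identifies it. Now argue as in (c), with
$\delta=w\varepsilon H(S)$.
\end{IEEEproof}

Theorem~\ref{thm:main} puts no limit on computation or communication during a
repair. Any protocol that restores $C_i$ exactly from the shares of $R$ implies
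\eqref{eq:repair}. So for $\cA_{w,t}$, a scheme with short shares and exact
repair must involve an authorized set in some repair. The secret then has to be
protected in another way, for example by multiparty computation as in
\cite{huang}.

Finally, locality $1$ raises the cost by at most a polynomial factor, by
Theorem~\ref{thm:convert}. The exponential behavior begins at locality $2$.

\begin{theorem}\label{thm:two}
For every $n\ge12$ divisible by $3$, there is an explicit access structure
$\cA$ with $\sigma(\cA)\le n^3$ that has a perfect scheme with nontrivial
locality $2$. Every perfect scheme for $\cA$ in which all nodes have blocked
recovery sets has a share of entropy at least $2^{n/3-2}H(S)$.
\end{theorem}

The proof is in Appendix~\ref{app:two}.

\appendices

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

We use a branching argument of the kind that bounds the number of maximal
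cliques \cite{moon} and of induced cycles \cite{morrison} in a graph.

Let $D\in\cD_i$, and start a walk at $v_0=i$. If $R_{v_j}$ meets
$\{v_0,\dots,v_j\}$, stop. Otherwise move to some $v_{j+1}\in R_{v_j}\cap D$.
The walk ends at a node $v_s$ with $v_p\in R_{v_s}$ for some $p<s$. Its nodes
form a stopping set containing $i$, so $D=\{v_0,\dots,v_s\}$ by minimality.

We claim that
\begin{equation}\label{eq:unique}
R_{v_j}\cap D=\{v_{j+1}\}\quad\text{for } j<s,\ j\ne p-1 .
\end{equation}
Otherwise $v_j$ has an out-neighbor in $D-v_{j+1}$. So does every other node of
$D-v_{j+1}$, namely its successor on the walk, or $v_p\ne v_{j+1}$ in the case
of $v_s$. Then $D-v_{j+1}$ is a smaller stopping set containing $i$, which is
impossible.

Fix $p$ and the node $v_p$, in at most $n^2$ ways. Generate walks from $v_0$ as
follows, keeping a set $W$ of available nodes that is initially $V-i$.
\begin{itemize}[leftmargin=*]
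\item If $R_{v_j}$ meets $\{v_0,\dots,v_j\}$, stop.
\item Otherwise, if $j=p-1$, move to $v_p$.
\item Otherwise, branch on the choice of $v_{j+1}$ among the $d$ nodes of
$R_{v_j}\cap W$, and delete all $d$ of them from $W$.
\end{itemize}
By \eqref{eq:unique}, a branching step along the walk of $D$ deletes no node of
$D$ other than the one it moves to. So the walk of every $D\in\cD_i$ with the
given $p$ and $v_p$ is generated.

For all integers $1\le d\le r$ we have $d\le\beta_r^d$, and therefore
$d\beta_r^{m-d}\le\beta_r^m$. By induction, at most $\beta_r^m$ walks are
generated from a state with $|W|=m$. The lemma follows.

\section{A scheme for $\cA_{w,t}$ without repair}\label{app:plain}

Let $d=w+2$, and let $q\ge(n+1)^{w+1}$ be a prime power. Then $V$ has at most
$q$ subsets of size less than $d$. Recall that a vector space over $\ff_q$ is
not the union of $q$ or fewer proper subspaces.

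Fix $a\in\{1,2\}$ and put $\cE_a=\{E_{j,k}:j\ne a\}$. We first construct
vectors $g_u\in\ff_q^d$, $u\in V$, such that a set of at most $d$ nodes has
linearly dependent vectors exactly when it belongs to $\cE_a$. Process the
nodes in the order $U,L_a,L_{a+1},\dots,L_{a-1}$, and maintain this property
for the nodes processed so far. For $j\ne a$, the last node of $E_{j,k}$ in
this order is $x_{j,k}$.

If $u\in U\cup L_a$, choose $g_u$ outside the span of every set of fewer than
$d$ earlier vectors.

If $u=x_{j,k}$ with $j\ne a$, let $F$ be the hyperplane spanned by the vectors
of $R_{j,k}$. Let $T\ne R_{j,k}$ be a set of fewer than $d$ earlier nodes.
Suppose that its span contains $F$. Then $|T|=d-1$ and its span equals $F$, so
$R_{j,k}+v$ is dependent for any $v\in T\setminus R_{j,k}$. This set of earlier
nodes must then be exceptional, which forces $v=u$, a contradiction. So each
such $T$ spans a space that meets $F$ in a proper subspace of $F$. Choose
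$g_u\in F$ outside all of them. This maintains the property.

Finally, choose $g_0$ outside the span of every set of fewer than $d$ of the
vectors $g_u$. To share $S_a\in\ff_q$, choose $\rho\in\ff_q^d$ uniformly
subject to $\langle\rho,g_0\rangle=S_a$, and give $\langle\rho,g_u\rangle$ to
node $u$. This is the vector space construction of \cite{brickell}. A set
recovers $S_a$ if its vectors span $g_0$, and learns nothing otherwise.

By the choice of $g_0$, the sets that recover $S_a$ are those of rank $d$. A
proper superset of $E_{j,k}$ has rank $d$, because it contains a
non-exceptional set $R_{j,k}+v$ of size $d$. So a set recovers $S_a$ exactly
when it has at least $d$ nodes and is not in $\cE_a$.

Now write a uniform secret as $S=S_0+S_1+S_2$, with independent uniform
summands. Share $S_0$ additively within each layer, and share $S_1$ and $S_2$
as above, all with independent randomness. Each node stores at most three
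symbols. Every exceptional set lies in $\cE_1\cup\cE_2$. Hence a set recovers
all three summands exactly when it belongs to $\cA_{w,t}$. The shares of any
other set have a distribution that depends on at most two summands, so they are
independent of $S$. This proves Theorem~\ref{thm:main}(a).

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

Let $t=n/3-1\ge3$. The nodes are $a_j,b_j,c_j$ for $j\in\ZZ_t$, and the
selectors $U=\{h_1,h_2,h_3\}$. Put $L_j=\{a_j,b_j\}$ and $L=\bigcup_jL_j$.
Call a set \emph{heavy} if it contains some $c_j$ or some $L_j$. For each $j$,
the following five triples are \emph{exceptional}:
\begin{gather*}
\{a_j,b_j,c_j\},\quad\{c_j,h_1,a_{j+1}\},\quad\{c_j,h_2,b_{j+1}\},\\
\{c_j,h_3,a_j\},\quad\{c_j,h_3,b_j\}.
\end{gather*}
A set is authorized if it is heavy, has at least three nodes, and is not
exceptional. The minimal authorized sets have at most four nodes. Sharing $S$
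additively within each of them gives $\sigma(\cA)\le n^3$.

Consider the recovery sets
\begin{equation}\label{eq:two}
\begin{gathered}
R_{c_j}=\{a_j,b_j\},\\
R_{a_{j+1}}=\{c_j,h_1\},\qquad R_{b_{j+1}}=\{c_j,h_2\}.
\end{gathered}
\end{equation}
Each is heavy and lies in exactly one exceptional triple, whose third member is
the node being repaired. So each is admissible. The pair $\{a_1,a_2\}$ is not
heavy and lies in no exceptional triple. None of its blocked supersets is
heavy, so it is admissible for every selector. By Theorem~\ref{thm:convert},
there is a scheme with locality $2$.

Now let $u\notin U$, and let $R$ be blocked and admissible for $u$. We show
that $R$ is the set given by \eqref{eq:two}.

Suppose that $R$ is not heavy. Choose a transversal $P$ of the layers $L_j$
that is disjoint from $R$, and that contains $u$ if $u\in L$. Then
$B=U\cup(L\setminus P)$ is blocked and contains $R$. But $B+u$ is heavy and has
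more than three nodes, which contradicts admissibility.

So $R$ is heavy. Since $R+u$ is blocked, $|R|\le2$. If $|R|=1$, then
$R=\{c_j\}$ for some $j$. All pairs are blocked, so $R+v+u$ would be
exceptional for each of the $n-2$ other nodes $v$. This is impossible, as $c_j$
lies in only five exceptional triples.

Thus $|R|=2$ and $R+u$ is exceptional. No other exceptional triple contains
$R$, because adding $u$ to it would give an authorized set. The heavy pairs
$\{a_j,c_j\}$, $\{b_j,c_j\}$ and $\{c_j,h_3\}$ each lie in two exceptional
triples. The heavy pairs $\{c_j,a_{j+1}\}$ and $\{c_j,b_{j+1}\}$ are completed
only by selectors. The remaining heavy pairs inside exceptional triples are
those in \eqref{eq:two}, as claimed.

By Lemma~\ref{lem:adm}, a perfect scheme with blocked recovery sets must
therefore use \eqref{eq:two}. Then $C_{L_j}$ determines $C_{c_j}$, which
together with $C_U$ determines $C_{L_{j+1}}$. Each set $L_j\cup U$ is
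authorized, and $U\cup(L\setminus P)$ is blocked for every transversal $P$.
Lemma~\ref{lem:layers}, with $Z=C_U$ and $\delta=0$, gives
\begin{equation*}
H(C_{a_1})\ge2^{t-1}H(S)=2^{n/3-2}H(S).
\end{equation*}

\end{document}
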